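\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\HH}{\mathbf H}
\newcommand{\A}{\mathscr A}

\begin{document}

\title{\textbf{A short proof of the sharp dimension estimates for the damped 2D Euler--Bardina equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the two-sided estimate of Ilyin and Zelik for the
dimension of the global attractor of the damped Euler--Bardina equations on
the 2D torus. The upper bound follows from Bessel's inequality and a
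telescoping series, and the lower bound from one diagonal entry of a compact
self-adjoint matrix. Both constants are improved, and the lower bound holds
in an explicit range of $\alpha$.

\smallskip\noindent\textbf{Keywords.} Euler--Bardina equations, global
attractor, fractal dimension, Kolmogorov flows
\end{abstract}

\section{Introduction}

The dimension of a global attractor in hydrodynamics is usually bounded from
above by showing that the linearized flow contracts volumes, and from below
by counting the unstable modes of a stationary solution \cite{BV,CF,T}. For
the Navier--Stokes system on the 2D torus the two bounds agree up to a
logarithm \cite{Liu}. In the presence of linear damping they have the same
order in the limit of small viscosity \cite{IMT}.

Bounds of the same order are also known for the damped Euler--Bardina system
(see \cite{BFR,CLT} for the origin of the model)
\begin{equation}\label{EB}
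\begin{cases}
\partial_tu+(\bar u,\nabla)\bar u+\gamma u+\nabla p=g,\\
\dv u=0,\quad u=(1-\alpha\Delta)\bar u,\quad u(0)=u_0.
\end{cases}
\end{equation}
Here $x\in\mathbb T^2=(0,L)^2$, $\alpha,\gamma>0$, $g\in H^1(\mathbb T^2)$,
and $u$, $g$ have zero mean. Ilyin and Zelik \cite{IZ} showed that
\eqref{EB} has a global attractor $\A$ in $H^{-1}$ and that
\begin{equation}\label{old}
6.46\cdot10^{-7}\,\frac{\|\curl g\|_{L^2}^2}{\alpha\gamma^4}\le\dim_F\A\le
\frac1{8\pi}\,\frac{\|\curl g\|_{L^2}^2}{\alpha\gamma^4}.
\end{equation}
The upper bound holds for all $g$. The lower bound holds as $\alpha\to0^+$
for suitable Kolmogorov forcings with $\|\curl g\|_{L^2}$ of order one.

Each half of \eqref{old} takes some work in \cite{IZ}. The upper bound uses
a periodic version of Lieb's inequality for orthonormal families
\cite{Lieb}. It is derived from the Araki--Lieb--Thirring trace inequality
and a sharp bound for a lattice sum, which in turn needs Poisson summation
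and estimates of a Bessel function. A second proof of the lattice bound, by
theta functions, was found by Ilyin, Kostianko and Zelik \cite{IKZ2}. The
lower bound uses the continued fractions of Meshalkin and Sinai
\cite{MS,Liu}, Pincherle's theorem, an asymptotic count of lattice points in
a curvilinear region, and a numerical optimization. The extension to three
dimensions \cite{IKZ1} is built on the same two methods. A different route
to lower bounds, through Vishik's unstable vortices, was developed for the
Navier--Stokes equations in \cite{KISZ}.

In this note we use none of these tools and prove that
\begin{equation}\label{main}
10^{-6}\,\frac{\|\curl g\|_{L^2}^2}{\alpha\gamma^4}\le\dim_F\A\le
\frac1{4\pi^2}\,\frac{\|\curl g\|_{L^2}^2}{\alpha\gamma^4}.
\end{equation}
The upper bound holds for all $g$, $\alpha$, $\gamma$. The lower bound holds
for every $\gamma>0$ and every $0<\alpha\le(L/16\pi)^2$, with the Kolmogorov
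forcing \eqref{kolm}. Since $4\pi^2>8\pi$, this implies \eqref{old}. We
quote only three general facts, all of which are also used in \cite{IZ}: the
existence criterion for attractors, the volume contraction theorem, and the
unstable manifold theorem.

Section~\ref{s2} recalls the construction of the attractor, following
\cite{IZ,IKZ1}. Section~\ref{s3} contains the upper bound. The traces of the
linearized operator involve only the symmetric part of $\nabla\bar u$, which
carries exactly half of $\|\nabla\bar u\|_{L^2}^2$. This gains a factor of
two over \cite{IZ}, and so a rough bound for the lattice sum is enough.

Section~\ref{s4} contains the lower bound. The linearization at a Kolmogorov
flow splits into chains of Fourier modes \cite{MS}. On the odd sites of a
chain its square reduces to a compact self-adjoint operator, and one
diagonal entry of that operator bounds the growth rate from below. A growth
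bound of this form was obtained for the Euler equations by Dullin, Marangell
and Worthington \cite{DMW} by means of finite-dimensional truncations. The
passage to a self-adjoint problem is the standard device for separable
Hamiltonian systems \cite{LZ}; see \cite{Choi} for a recent use on Fourier
blocks in magnetohydrodynamics, and \cite[Section~3]{NU} for a count of the
unstable modes of each Euler chain. We claim no novelty for these two ideas.
Together they give a proof of a few lines that replaces the continued
fractions.

The trace estimate needed in Section~\ref{s3} is proved in the Appendix. As
in \cite{Lieb,IZ}, it is a Hilbert--Schmidt bound, but here it is read off
directly from the Fourier matrix.

\section{Global attractor}\label{s2}

Put $\ell=L/2\pi$. Replacing $u(t,x)$, $g(x)$, $\alpha$ by
$\ell^{-1}u(t,\ell x)$, $\ell^{-1}g(\ell x)$, $\ell^{-2}\alpha$ changes
neither the form of \eqref{EB} nor the quantities in \eqref{main}. We
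therefore take $L=2\pi$, and the range of $\alpha$ in the lower bound
becomes $0<\alpha\le1/64$.

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm in
$L^2$. Let $\HH^r$ be the space of divergence free vector fields in
$H^r(\mathbb T^2)$ with zero mean, and let $\Pi$ be the Leray projection.
The map $u\mapsto\bar u$ is an isomorphism from $\HH^{-1}$ onto $\HH^1$, so
it preserves attractors and their dimension. We work with $\bar u\in\HH^1$
and use the scalar product
\[
(\theta,\xi)_\alpha=(\theta,\xi)+\alpha(\nabla\theta,\nabla\xi).
\]
System \eqref{EB} takes the form
\begin{equation}\label{ode}
\partial_t\bar u+\gamma\bar u=F(\bar u),\qquad
F(\bar u):=(1-\alpha\Delta)^{-1}\Pi\bigl(g-(\bar u,\nabla)\bar u\bigr).
\end{equation}
By the embeddings $H^1\subset L^4$, $L^{4/3}\subset H^{-1/2}$ and
$H^{3/2}\subset L^\infty$, the map $F$ is a continuous quadratic polynomial
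\begin{equation}\label{smooth}
F:\HH^1\to\HH^{3/2}\qquad\text{and}\qquad F:\HH^{3/2}\to\HH^2.
\end{equation}

\begin{thm}\label{T:attr}
Equation \eqref{ode} generates a smooth semigroup in $\HH^1$. It has a
global attractor $\A$, that is, a compact strictly invariant set attracting
all bounded sets. The attractor is the union of all trajectories that are
defined and bounded on $\mathbb R$, and
\begin{equation}\label{ens}
\|\nabla\bar u\|\le\gamma^{-1}\|\curl g\|\qquad\text{for all }\bar u\in\A.
\end{equation}
\end{thm}

\begin{proof}
By \eqref{smooth}, \eqref{ode} is an ODE in $\HH^1$ with a polynomial
right-hand side. Since $(F(\bar u),\bar u)_\alpha=(g,\bar u)$, we have
$\frac d{dt}\|\bar u\|_\alpha^2+\gamma\|\bar u\|_\alpha^2\le\gamma^{-1}\|g\|^2$.
Thus solutions are global and there is an absorbing ball. For $\bar u(0)$ in
this ball, the first term in
\[
\bar u(t)=e^{-\gamma t}\bar u(0)+\int_0^te^{-\gamma(t-\tau)}F(\bar u(\tau))\,d\tau
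\]
tends to zero uniformly, and the second stays in a fixed ball of
$\HH^{3/2}$, which is compact in $\HH^1$. A continuous semigroup with a
compact attracting set has a global attractor, formed by its complete
bounded trajectories \cite{BV,T}.

Such a trajectory satisfies
$\bar u(t)=\int_{-\infty}^te^{-\gamma(t-\tau)}F(\bar u(\tau))\,d\tau$.
Applying the two parts of \eqref{smooth} in turn, we see that it is bounded
and of class $C^1$ with values in $\HH^2$. We may therefore multiply the
equation for $\bar\omega=\curl\bar u$,
\[
(1-\alpha\Delta)(\partial_t\bar\omega+\gamma\bar\omega)+(\bar u,\nabla)\bar\omega=\curl g,
\]
by $\bar\omega$. This gives
$\frac d{dt}\|\bar\omega\|_\alpha^2+\gamma\|\bar\omega\|_\alpha^2\le\gamma^{-1}\|\curl g\|^2$.
Integrating from $-\infty$ and using
$\|\nabla\bar u\|=\|\bar\omega\|\le\|\bar\omega\|_\alpha$, we get \eqref{ens}.
\end{proof}

\section{Dimension estimate}\label{s3}

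\begin{thm}\label{T:upper}
For all $\alpha,\gamma>0$ and all $g\in H^1$ with zero mean,
\[
\dim_F\A\le\frac1{4\pi^2}\,\frac{\|\curl g\|^2}{\alpha\gamma^4}.
\]
\end{thm}

\begin{proof}
The linearization of \eqref{ode} at $\bar u$ is
\[
\mathcal L_{\bar u}\theta=-\gamma\theta-(1-\alpha\Delta)^{-1}\Pi
\bigl((\bar u,\nabla)\theta+(\theta,\nabla)\bar u\bigr).
\]
We use the volume contraction theorem \cite{CF,T} in the form that
Chepyzhov and Ilyin \cite{CI1,CI2} proved for the fractal dimension. For a
smooth semigroup such as ours it says the following. \emph{Let $f$ be
concave on $[0,\infty)$ with $f(0)=0$. Suppose that
$\sum_{j=1}^n(\mathcal L_{\bar u}\theta_j,\theta_j)_\alpha\le f(n)$ for all
$\bar u\in\A$, all $n$, and all $(\cdot,\cdot)_\alpha$-orthonormal families
$\theta_1,\dots,\theta_n\in\HH^1$. Then $\dim_F\A\le d$ for every $d>0$ with
$f(d)<0$.}

Let $D=\frac12(\nabla\bar u+\nabla\bar u^{T})$. We have
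$((\bar u,\nabla)\theta,\theta)=0$ and
$((\theta,\nabla)\bar u,\theta)=(D\theta,\theta)$. Hence
Proposition~\ref{P:trace} and \eqref{ens} give
\[
\sum_{j=1}^n(\mathcal L_{\bar u}\theta_j,\theta_j)_\alpha
=-\gamma n-\sum_{j=1}^n(D\theta_j,\theta_j)
\le-\gamma n+\frac{\|\curl g\|}{2\pi\gamma\sqrt\alpha}\,\sqrt n=:f(n).
\]
This function is concave, and $f(d)<0$ for
$d>\|\curl g\|^2/(4\pi^2\alpha\gamma^4)$.
\end{proof}

\section{A sharp lower bound}\label{s4}

Let $0<\alpha\le1/64$ and put
\[
N=\Bigl\lfloor\frac1{8\sqrt\alpha}\Bigr\rfloor\ge1,\qquad s=8N,\qquad
\varepsilon=\alpha s^2\le1.
\]
The Kolmogorov flow $\bar u_s$ is a stationary solution of \eqref{ode} with
the forcing $g_s$, where
\begin{equation}\label{kolm}
\bar u_s=(U(x_2),0),\quad U(x_2)=\frac{24\gamma}s\sin sx_2,\qquad
g_s=\gamma(1+\varepsilon)\bar u_s,
\end{equation}
and
\begin{equation}\label{normg}
\|\curl g_s\|^2=1152\,\pi^2(1+\varepsilon)^2\gamma^4\le4608\,\pi^2\gamma^4.
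\end{equation}

Consider the eigenvalue problem $\mathcal L_{\bar u_s}\theta=\sigma\theta$.
A field $\theta\in\HH^1$ is determined by $w=(1-\alpha\Delta)\curl\theta$,
and $\theta_2=\partial_{x_1}\Delta^{-1}\curl\theta$. Since
\[
\curl\bigl((\bar u_s,\nabla)\theta+(\theta,\nabla)\bar u_s\bigr)
=U\partial_{x_1}\curl\theta-U''\theta_2,\qquad U''=-s^2U,
\]
the problem is equivalent to
\begin{equation}\label{eig}
(\sigma+\gamma)w=-U\partial_{x_1}(1+s^2\Delta^{-1})(1-\alpha\Delta)^{-1}w.
\end{equation}
Fix $k\in\mathbb Z^2$ with $k_1>0$ and look for a solution
\begin{equation}\label{chain}
w=\sum_{n\in\mathbb Z}w_ne^{i(k_1x_1+(k_2+ns)x_2)},\qquad(w_n)\in\ell^2(\mathbb Z).
\end{equation}
The operator $(1+s^2\Delta^{-1})(1-\alpha\Delta)^{-1}$ multiplies the $n$th
mode by
\begin{equation}\label{bn}
b_n=\frac{\rho_n-1}{\rho_n(1+\varepsilon\rho_n)},\qquad\text{where}\quad
\rho_n=\frac{k_1^2+(k_2+ns)^2}{s^2}.
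\end{equation}
Therefore \eqref{eig} becomes
\begin{equation}\label{rec}
b_{n+1}w_{n+1}-b_{n-1}w_{n-1}=\mu w_n,\qquad
\sigma=\gamma\Bigl(\frac{12k_1}s\,\mu-1\Bigr).
\end{equation}

\begin{lem}\label{L:chain}
Let $(b_n)_{n\in\mathbb Z}$ be a real sequence that tends to zero as
$|n|\to\infty$, with $b_n\ge0$ for odd $n$. Suppose that
$\beta:=-b_j(b_{j-1}+b_{j+1})>0$ for some odd $j$. Then the recurrence in
\eqref{rec} has a nonzero solution in $\ell^2(\mathbb Z)$ for some real
$\mu\ge\sqrt\beta$.
\end{lem}

\begin{proof}
Let $(Jw)_n=w_{n+1}-w_{n-1}$ and $(Bw)_n=b_nw_n$, so that the recurrence is
$JBw=\mu w$. The operator $J$ is skew-symmetric and interchanges even and
odd sites. Let $R$ be multiplication by $\sqrt{b_n}$ on odd sites and by $0$
on even sites. Then
\[
M=RJBJR
\]
is compact and self-adjoint. For the $j$th basis vector $\delta_j$,
\[
(M\delta_j,\delta_j)=-b_j(BJ\delta_j,J\delta_j)=\beta.
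\]
Hence $Mz=\mu^2z$ for some $z\ne0$ and some $\mu\ge\sqrt\beta$.

Put $\xi=JRz$ and $\eta=JB\xi$. Then $\xi$ is supported on even sites,
$\eta$ on odd sites, and $R\eta=\mu^2z$. It follows that
$JB\eta=JR^2\eta=\mu^2\xi$. Thus $w=\eta+\mu\xi$ satisfies $JBw=\mu w$, and
$w\ne0$ because $Rw=\mu^2z$.
\end{proof}

\begin{thm}\label{T:unstable}
For every $k\in\mathbb Z^2$ with
\begin{equation}\label{rect}
4N\le k_1\le5N,\qquad|k_2|\le N,
\end{equation}
problem \eqref{eig} has an eigenfunction of the form \eqref{chain} with
$\sigma>0$.
\end{thm}

\begin{proof}
For $n\ne0$ we have $\rho_n\ge(4^2+7^2)/8^2>1$, so $b_n>0$. Clearly
$b_n\to0$ as $|n|\to\infty$. Choose $j=\pm1$ with $jk_2\ge0$. Then
\[
\rho_0\le\frac{5^2+1}{8^2}=\frac{13}{32},\qquad
1+\rho_0\le\rho_j\le\frac{5^2+9^2}{8^2}<\frac53,\qquad\rho_{2j}>\rho_0.
\]
In particular $b_{2j}\le(1+\varepsilon\rho_0)^{-1}$. Using
$\varepsilon\le1$ in \eqref{bn}, we find
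\[
b_j\ge\frac{\rho_0}{\frac53\cdot\frac83}=\frac{9\rho_0}{40},\qquad
-(b_0+b_{2j})\ge\frac{1-2\rho_0}{\rho_0(1+\varepsilon\rho_0)}
\ge\frac{3/16}{\rho_0\cdot45/32}=\frac2{15\rho_0}.
\]
Multiplying these inequalities gives $\beta\ge3/100>1/36$.
Lemma~\ref{L:chain} now provides a solution of \eqref{rec} with $\mu>1/6$.
Since $12k_1/s\ge6$, we have $\sigma>0$.
\end{proof}

\begin{cor}\label{C:lower}
For every $\gamma>0$ and $0<\alpha\le1/64$, the attractor corresponding to
$g=g_s$ satisfies
\[
\dim_F\A\ge\frac3{64\alpha}\ge10^{-6}\,\frac{\|\curl g_s\|^2}{\alpha\gamma^4}.
\]
\end{cor}

\begin{proof}
The rectangle \eqref{rect} contains $(N+1)(2N+1)$ lattice points. Since
$k_1>0$ and $2N<s$, the corresponding eigenfunctions \eqref{chain} and their
complex conjugates have pairwise disjoint Fourier supports. Their real and
imaginary parts therefore give
\[
2(N+1)(2N+1)\ge3(N+1)^2>\frac3{64\alpha}
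\]
linearly independent eigenvectors of $\mathcal L_{\bar u_s}$ in $\HH^1$ with
positive eigenvalues.

By \eqref{smooth}, the operator $\mathcal L_{\bar u_s}+\gamma$ is compact.
Hence the spectrum of $\mathcal L_{\bar u_s}$ in $\operatorname{Re}\sigma>0$
consists of finitely many eigenvalues, of finite total multiplicity
$d>3/(64\alpha)$. In this situation the unstable manifold theorem
\cite{BV}, which allows spectrum on the imaginary axis, gives a
$d$-dimensional $C^1$ manifold whose points lie on trajectories tending to
$\bar u_s$ as $t\to-\infty$. These trajectories are bounded on $\mathbb R$,
so the manifold lies in $\A$ and $\dim_F\A\ge d$.

The second inequality follows from \eqref{normg}, because
$64\cdot4608\,\pi^2/3=98304\,\pi^2<10^6$.
\end{proof}

Theorem~\ref{T:upper} and Corollary~\ref{C:lower} together give \eqref{main}.

\section{Appendix}\label{s5}

\begin{prop}\label{P:trace}
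Let $\bar u\in\HH^1$ and $D=\frac12(\nabla\bar u+\nabla\bar u^{T})$. If
$\theta_1,\dots,\theta_n\in\HH^1$ are orthonormal with respect to
$(\cdot,\cdot)_\alpha$, then
\[
\sum_{j=1}^n|(D\theta_j,\theta_j)|\le\frac{\sqrt n}{2\pi\sqrt\alpha}\,\|\nabla\bar u\|.
\]
\end{prop}

\begin{proof}
Since $H^1\subset L^4$, the formula $(K\theta,\xi)_\alpha=(D\theta,\xi)$
defines a bounded operator $K$ in the complexification of $\HH^1$. By the
Cauchy--Schwarz inequality, the sum in question is at most
$\sqrt n\,\|K\|_{\mathrm{HS}}$, where $\|K\|_{\mathrm{HS}}$ is the
Hilbert--Schmidt norm. For $k\in\mathbb Z^2\setminus\{0\}$ put
\[
\phi_k=\frac1{2\pi}\frac{k^\perp}{|k|}e^{ik\cdot x},\qquad
m_k=\frac1{1+\alpha|k|^2}.
\]
The $\phi_k$ are orthonormal in $L^2$, and the $\sqrt{m_k}\,\phi_k$ form an
orthonormal basis for $(\cdot,\cdot)_\alpha$. We use
$m_km_l\le\frac12(m_k^2+m_l^2)$, the symmetry of $D$, and then Bessel's
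inequality:
\[
\|K\|_{\mathrm{HS}}^2=\sum_{k,l}m_km_l|(D\phi_k,\phi_l)|^2
\le\sum_{k,l}m_k^2|(D\phi_k,\phi_l)|^2\le\sum_km_k^2\|D\phi_k\|^2.
\]
The $2\times2$ matrix $D(x)$ is symmetric and trace-free, so
$D^2=\frac12|D|^2I$, where $|D|^2=\sum_{i,j}D_{ij}^2$. Also
$\int\sum_{i,j}\partial_i\bar u_j\,\partial_j\bar u_i\,dx=\|\dv\bar u\|^2=0$,
so $\|D\|^2=\frac12\|\nabla\bar u\|^2$. As $|\phi_k(x)|=1/(2\pi)$, it follows
that
\[
\|D\phi_k\|^2=\frac{\|\nabla\bar u\|^2}{16\pi^2}\qquad\text{for every }k.
\]
Lemma~\ref{L:sum} below now gives
$\|K\|_{\mathrm{HS}}^2\le\|\nabla\bar u\|^2/(4\pi^2\alpha)$.
\end{proof}

\begin{lem}\label{L:sum}
For every $\alpha>0$ we have $\sum_{k\ne0}m_k^2\le4/\alpha$.
\end{lem}

\begin{proof}
There are $8n$ lattice points with $\max(|k_1|,|k_2|)=n$, and each has
$|k|\ge n$. Therefore
\[
\sum_{k\ne0}m_k^2\le\sum_{n\ge1}\frac{8n}{(1+\alpha n^2)^2-\alpha^2n^2}
=\frac4\alpha\sum_{n\ge1}\Bigl(\frac1{1+\alpha n(n-1)}-\frac1{1+\alpha n(n+1)}\Bigr)
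=\frac4\alpha.\qedhere
\]
\end{proof}

\begin{rem}
The telescoping above is the classical elementary way to prove Mathieu's
inequality $\sum_{n\ge1}2n(n^2+r^2)^{-2}<r^{-2}$; see Makai \cite{Makai}. If
one uses instead the sharp bound $\sum_{k\ne0}m_k^2<\pi/\alpha$ of
\cite{IZ}, the constant in Theorem~\ref{T:upper} becomes $1/(16\pi)$.
\end{rem}

\end{document}
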